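\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hh}{[\![\hbar]\!]}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Lem}[Def]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Metric Lie algebras without $r$-matrices\\ and the limits of the Drinfeld--Kohno theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
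In this paper, we ask whether every Knizhnik--Zamolodchikov connection has its monodromy given by a solution of the quantum Yang--Baxter equation, and show that the answer is no. The classical form of the question is whether the Casimir tensor of a complex metric Lie algebra is always the symmetrization of a classical $r$-matrix. We prove that this holds whenever a Cartan subalgebra has nilpotency class at most two, and that it fails for certain nilpotent Lie algebras of class three. These Lie algebras are not direct summands of any Drinfeld double.

Passing to the quantum level, we deduce that Drinfeld's quasi-Hopf algebra of a complex metric Lie algebra need not be twist-equivalent to a Hopf algebra. Finally, we construct a single finite-dimensional representation on which no $R$-matrix exists, whether or not it comes from the Lie algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

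Let $U$ be a finite-dimensional complex vector space. An \emph{infinitesimal braiding} on $U$ is a symmetric tensor $\Omega\in\End(U)^{\otimes2}$ such that $[\Omega^{12},\Omega^{13}+\Omega^{23}]=0$. It defines flat Knizhnik--Zamolodchikov (KZ) connections
\begin{equation}\label{eq:KZ}
d-\frac{\hbar}{2\pi i}\sum_{j<k}\Omega^{jk}\,d\log(z_j-z_k),
\end{equation}
and hence representations of the braid groups on $U^{\otimes N}\hh$. When $\Omega$ is the Casimir tensor of a semisimple Lie algebra, the theorem of Kohno and Drinfeld \cite{Ko,Dr} identifies these representations with the ones given by the $R$-matrix of the quantum group. The conclusion of this theorem makes sense for any $\Omega$.

\begin{Def}\label{Def:DK}
An infinitesimal braiding $\Omega$ has the \textbf{Drinfeld--Kohno property} if there is a solution $R\in1+\hbar\,\End(U)^{\otimes2}\hh$ of the quantum Yang--Baxter equation such that, for each $N$, the braid group representation defined by $R$ is isomorphic to the monodromy of \eqref{eq:KZ}, by an isomorphism equal to the identity modulo $\hbar$.
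\end{Def}

Every infinitesimal braiding is the Casimir tensor of a \emph{metric} Lie algebra $\fg\subseteq\End(U)$, that is, a Lie algebra with a non-degenerate invariant symmetric form. By the work of Etingof and Kazhdan \cite{EK}, the Drinfeld--Kohno property holds as soon as $\fg$ has an \emph{$r$-matrix}. By this we always mean a tensor $r\in\fg\otimes\fg$ with
\begin{equation}\label{eq:CYBE}
r+r^{21}=\Omega,\qquad [r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.
\end{equation}
This leaves the question of whether an $r$-matrix always exists. Over $\mathbb R$, compact simple Lie algebras have none, but this obstruction disappears over $\C$. We settle the complex case. Our first result shows that $r$-matrices exist far beyond the semisimple setting.

\begin{Thm}[Theorem \ref{Thm:exist} \& Corollary \ref{Cor:DK}]\label{Thm:A}
Let $\fg$ be a complex metric Lie algebra with a Cartan subalgebra of nilpotency class at most two. Then $\fg$ has an $r$-matrix, and its Casimir tensor has the Drinfeld--Kohno property in every finite-dimensional representation.
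\end{Thm}

We then show that the bound on the nilpotency class is sharp.

\begin{Thm}[Theorem \ref{Thm:none} \& Corollary \ref{Cor:notwist}]\label{Thm:B}
In every dimension $d\geq43$ there is a complex metric Lie algebra $\fg$, nilpotent of class three and defined over $\Q$, with the following properties.
\begin{itemize}
\item It has no $r$-matrix.
\item It is not an orthogonal direct summand of the double of any finite-dimensional Lie bialgebra.
\item Drinfeld's quasi-Hopf algebra associated to $\fg$ is not twist-equivalent to a Hopf algebra.
\end{itemize}
\end{Thm}

Theorem \ref{Thm:B} does not yet contradict the Drinfeld--Kohno property. A solution of \eqref{eq:CYBE} in $\End(U)^{\otimes2}$ need not lie in $\fg\otimes\fg$: it may involve outer derivations of $\fg$ and endomorphisms of the module $U$. We overcome this by building a representation in which such operators cannot help.

\begin{Thm}[Theorem \ref{Thm:module}]\label{Thm:C}
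There is an infinitesimal braiding $\Omega$ on a finite-dimensional complex vector space $U$ for which \eqref{eq:CYBE} has no solution in $\End(U)^{\otimes2}$. In particular, $\Omega$ does not have the Drinfeld--Kohno property.
\end{Thm}

\subsection{Relation to earlier work}

The existence question is implicit in \cite{Dr,EK}, and in the work of Etingof and Gelaki on fiber functors for unipotent braided categories \cite{EG}. We do not know of a place where it is stated as a conjecture, nor of an earlier counterexample over $\C$.

Sections \ref{subsec:operator} and \ref{subsec:doubles} contain standard material, which we prove in the form we need. The analysis of an $r$-matrix through its Cayley transform is due to Belavin and Drinfeld \cite{BD} and to Semenov-Tian-Shansky \cite{STS}. The relation with doubles is from \cite{RS}. Reduction by isotropic ideals is the basic tool of Medina and Revoy \cite{MR}.

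Our examples start from the two-step nilpotent metric Lie algebra of a $3$-form on a vector space $V$, a special case of Bordemann's $T^*$-extension \cite{Bo}. For a generic form, this Lie algebra owes its $r$-matrices to an automorphism acting on $V$ by a cube root of unity. We couple it to the five-dimensional nilpotent metric Lie algebra of class three, which allows only fourth roots of unity. The dimension count behind genericity is of the kind used for generic stabilizers in \cite{AVE}.

\subsection{Structure of the paper and future directions}

\subsubsection*{Structure of the paper}
\begin{itemize}
\item In Section \ref{sec:r}, we translate $r$-matrices into decompositions of $\fg$ and prove the existence results.
\item In Section \ref{sec:example}, we construct metric Lie algebras with no such decomposition.
\item In Section \ref{sec:quantum}, we draw the consequences for quasi-Hopf algebras and for KZ monodromy.
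\end{itemize}

\subsubsection*{Future directions}
\begin{itemize}
\item The number $43$ comes from a crude count. We have not determined the least dimension of a counterexample.
\item Definition \ref{Def:DK} fixes the space $U$ and the classical limit of the isomorphisms. Our results do not decide whether KZ monodromy always embeds into a Yang--Baxter representation on a larger space.
\item We do not know whether a perfect metric Lie algebra always has an $r$-matrix.
\end{itemize}

\subsection{Conventions}

All Lie algebras are complex and finite-dimensional. For a metric Lie algebra $\fg$, we write $\kappa$ for the form, $\Omega=\Omega_\fg\in\fg\otimes\fg$ for its inverse, and
\[
\phi(x,y,z)=\kappa([x,y],z)
\]
for the associated alternating $3$-form. The center of $\fg$ is the radical of $\phi$, and equals $[\fg,\fg]^\perp$. A Lagrangian subspace is a subalgebra if and only if $\phi$ vanishes on it. We call $\fg$ a \emph{double} if it is the vector space direct sum of two Lagrangian subalgebras. We write $\overline\fg$ for $\fg$ with the form $-\kappa$.

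A Cartan subalgebra is a nilpotent self-normalizing subalgebra. The lower central series is $\fg^{(1)}=\fg$, $\fg^{(k+1)}=[\fg,\fg^{(k)}]$, and $\fg$ has class at most $c$ if $\fg^{(c+1)}=0$.

\section{$r$-matrices and polarizations}\label{sec:r}

\subsection{The operator form of the Yang--Baxter equation}\label{subsec:operator}

Given $r=\sum a_i\otimes b_i\in\fg\otimes\fg$, define mutually adjoint operators on $\fg$ by
\[
\rho_+x=\sum\kappa(x,b_i)a_i,\qquad \rho_-x=\sum\kappa(x,a_i)b_i.
\]

\begin{Lem}\label{Lem:operator}
The tensor $r$ is an $r$-matrix if and only if $\rho_++\rho_-=1$ and
\begin{equation}\label{eq:operator}
\phi(\rho_+x,\rho_+y,\rho_+z)+\phi(\rho_-x,\rho_-y,\rho_-z)=0\qquad\text{for all }x,y,z\in\fg.
\end{equation}
\end{Lem}

\begin{proof}
The equality $r+r^{21}=\Omega$ says that $\rho_++\rho_-=1$. Pairing the Yang--Baxter expression with $x\otimes y\otimes z$ gives
\[
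\phi(x,\rho_+y,\rho_+z)-\phi(\rho_-x,y,\rho_+z)+\phi(\rho_-x,\rho_-y,z).
\]
Insert $\rho_++\rho_-$ in front of the bare argument of each term. The four mixed terms cancel in pairs, leaving the left side of \eqref{eq:operator}.
\end{proof}

\begin{Def}
A \textbf{polarization} of $\fg$ is a vector space decomposition $\fg=\fk_+\oplus\fm\oplus\fk_-$, together with an operator $\theta$ on $\fm$, such that:
\begin{enumerate}
\item[\rm(P1)] $\fk_\pm^\perp=\fk_\pm\oplus\fm$;
\item[\rm(P2)] $\phi(\fk_+,\fk_+^\perp,\fk_+^\perp)=0$ and $\phi(\fk_-,\fk_-^\perp,\fk_-^\perp)=0$;
\item[\rm(P3)] $\theta$ is diagonalizable, preserves $\kappa|_\fm$ and $\phi|_\fm$, and does not have the eigenvalue $1$.
\end{enumerate}
\end{Def}

By (P1), the subspaces $\fk_\pm$ are isotropic and $\kappa$ pairs them perfectly. Exchanging $\fk_+$ and $\fk_-$ gives another polarization.

\begin{Prop}\label{Prop:criterion}
A metric Lie algebra has an $r$-matrix if and only if it has a polarization.
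\end{Prop}

\begin{proof}
Let $r$ be an $r$-matrix, and let $\fg_\lambda$ be the generalized eigenspaces of $\rho_+$. Since the adjoint of $\rho_+$ is $1-\rho_+$, we have $\kappa(\fg_\lambda,\fg_\mu)=0$ unless $\lambda+\mu=1$. On $\fg_\lambda\otimes\fg_\mu\otimes\fg_\nu$, the operator $\rho_+^{\otimes3}+\rho_-^{\otimes3}$ has the single eigenvalue
\begin{equation}\label{eq:eigen}
\lambda\mu\nu+(1-\lambda)(1-\mu)(1-\nu).
\end{equation}
If this number is non-zero, the operator is invertible, and \eqref{eq:operator} gives $\phi(\fg_\lambda,\fg_\mu,\fg_\nu)=0$.

Put $\fk_+=\fg_1$, $\fk_-=\fg_0$ and $\fm=\bigoplus_{\lambda\neq0,1}\fg_\lambda$. Then (P1) holds. The number \eqref{eq:eigen} is non-zero if $\lambda=1$ and $\mu,\nu\neq0$, and also if $\lambda=0$ and $\mu,\nu\neq1$. This proves (P2). Let $\theta$ act on $\fg_\lambda\subseteq\fm$ by the scalar $\theta_\lambda=\lambda/(\lambda-1)\neq1$. We have $\theta_\lambda\theta_{1-\lambda}=1$, and $\theta_\lambda\theta_\mu\theta_\nu=1$ whenever \eqref{eq:eigen} vanishes. This proves (P3).

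Conversely, given a polarization, let $\rho_+$ act by $1$, $\theta(\theta-1)^{-1}$ and $0$ on $\fk_+$, $\fm$ and $\fk_-$ respectively. Its adjoint $\rho_-$ acts by $0$, $(1-\theta)^{-1}$ and $1$, so $\rho_++\rho_-=1$. We check \eqref{eq:operator} with each argument in one of the three summands. If both $\fk_+$ and $\fk_-$ occur, each term has a zero argument. If exactly one of them occurs, both terms vanish by (P2). If neither occurs, the two terms cancel, because $\rho_+=-\theta\rho_-$ on $\fm$.
\end{proof}

\subsection{Doubles and their summands}\label{subsec:doubles}

A polarization with $\fm=0$ is the same as a presentation of $\fg$ as a double. General polarizations correspond to summands of doubles.

\begin{Prop}\label{Prop:summand}
If an orthogonal direct sum $\fg\oplus\fg'$ of metric Lie algebras has an $r$-matrix, then so does $\fg$. Moreover, $\fg$ has an $r$-matrix if and only if it is an orthogonal direct summand of a double.
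\end{Prop}

\begin{proof}
The projection $\fg\oplus\fg'\to\fg$ is a homomorphism taking $\Omega_\fg+\Omega_{\fg'}$ to $\Omega_\fg$, so it takes $r$-matrices to $r$-matrices. In particular, summands of doubles have $r$-matrices.

Conversely, let $r$ be an $r$-matrix for $\fg$, and consider
\[
L=\{(\rho_+x,-\rho_-x):x\in\fg\}\subseteq\fg\oplus\overline\fg.
\]
Since $\rho_++\rho_-=1$, this is a complement to the diagonal. It is isotropic because $\rho_+$ and $\rho_-$ are adjoint and commute. The $3$-form of $\fg\oplus\overline\fg$ vanishes on $L$ by \eqref{eq:operator}. Thus $L$ and the diagonal are complementary Lagrangian subalgebras.
\end{proof}

\subsection{Existence results}

\begin{Thm}\label{Thm:exist}
Let $\fh$ be a Cartan subalgebra of a metric Lie algebra $\fg$. Then $\kappa|_\fh$ is non-degenerate, and if $\fh$ has an $r$-matrix, so does $\fg$. This is the case whenever $\fh$ has class at most two.
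\end{Thm}

\begin{proof}
Let $\fg=\bigoplus_\alpha\fg^\alpha$ be the decomposition into generalized weight spaces for $\fh$, so that $\fg^0=\fh$. By invariance, $\kappa$ and $\phi$ vanish on weight vectors whose weights do not sum to zero. In particular, $\kappa|_\fh$ is non-degenerate.

Choose a $\Q$-linear functional on the $\Q$-span of the weights, with values in $\Q$, which vanishes on no non-zero weight. Let $\fn_\pm$ be the sums of the positive and of the negative weight spaces. If $(\fk_+,\fm,\fk_-,\theta)$ is a polarization of $\fh$, then
\[
(\fn_+\oplus\fk_+,\ \fm,\ \fn_-\oplus\fk_-,\ \theta)
\]
is a polarization of $\fg$. Indeed, (P1) and (P3)  are clear. Three non-negative weights, or three non-positive ones, sum to zero only if all vanish, so (P2) reduces to (P2) for $\fh$.

Suppose that $\fh$ has class at most two. Then $[\fh,\fh]$ lies in the center $[\fh,\fh]^\perp$, so it is isotropic. Choose an isotropic subspace $V$ paired perfectly with $[\fh,\fh]$, and put $Z=(V\oplus[\fh,\fh])^\perp$, which is central. Let $\zeta$ be a primitive cube root of unity. The operator acting by $\zeta$, $-1$ and $\zeta^{-1}$ on $V$, $Z$ and $[\fh,\fh]$ preserves $\kappa$ and $\phi$. It gives a polarization of $\fh$ with $\fk_\pm=0$.
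\end{proof}

We note that there is never an obstruction to finding \emph{one} Lagrangian subalgebra. The following elementary observation is probably known.

\begin{Prop}\label{Prop:pair}
Every metric Lie algebra $\fg$ has an isotropic subalgebra of dimension $\lfloor\dim\fg/2\rfloor$.
\end{Prop}

\begin{proof}
If $\fg$ has a non-zero isotropic ideal $I$, apply induction to the metric Lie algebra $I^\perp/I$ and take the preimage in $I^\perp$. Otherwise $J\cap J^\perp=0$ for every ideal $J$, so $\fg$ is reductive. In that case, take $\fn_+$ together with a maximal isotropic subspace of the abelian Cartan subalgebra.
\end{proof}

\section{Metric Lie algebras with no polarization}\label{sec:example}

Throughout this section, $V$ is a vector space of dimension $n\geq21$, and
\[
\omega=\alpha\wedge\beta\in\Lambda^2V^*
\]
is a fixed non-zero decomposable $2$-form. For $\psi\in\Lambda^3V^*$ and $\gamma\in V^*$, we put
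\[
\psi_\gamma=\psi+\omega\wedge\gamma.
\]

\subsection{Generic $3$-forms}

\begin{Def}
We call $\psi$ \textbf{generic} if the following hold for every $\gamma\in V^*$.
\begin{enumerate}
\item[\rm(G1)] There are no subspaces $0\neq K\subseteq B\subseteq V$ with $\dim K+\dim B\geq n$ and $\psi_\gamma(K,B,B)=0$.
\item[\rm(G2)] Every diagonalizable element of $GL(V)$ preserving $\psi_\gamma$ is a scalar.
\end{enumerate}
\end{Def}

Taking $B=V$ in (G1), we see that each $\psi_\gamma$ then has zero radical.

\begin{Prop}\label{Prop:generic}
The generic forms contain a non-empty Zariski open subset of $\Lambda^3V^*$.
\end{Prop}

\begin{proof}
We cover the forms violating (G1) or (G2) by finitely many algebraic families of linear subspaces. For each family, we check that the codimension of the subspaces exceeds the dimension of the parameter space.

\smallskip\noindent\emph{Condition (G1).} Put $a=\dim K$ and $b=\dim B$. We may assume that $a+b=n$. Indeed, if $a\leq n/2$ we can shrink $B$, and otherwise we can replace $K\subseteq B$ by a flag inside $K$ of dimensions $\lfloor n/2\rfloor,\lceil n/2\rceil$. Write $c=b-a$, so that $n=2a+c$. The variety of flags $K\subseteq B$ has dimension $ab+ac$.

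For a fixed flag, vanishing on $K\times B\times B$ imposes
\[
M=a\binom c2+\binom a2c+\binom a3
\]
independent linear conditions on a $3$-form. For $\psi_\gamma$, these conditions involve $\gamma$ only through $\gamma|_B$. Hence the forms $\psi$ for which they hold for some $\gamma$ make up a subspace of codimension at least $M-b$. We must show that $M>ab+ac+b$. Using $b/a\leq1+c$, we find
\begin{equation}\label{eq:count}
\frac6a\,(M-ab-ac-b)\ \geq\ 3c(b-8)+(a^2-9a-4).
\end{equation}
Since $n\geq21$, we have $b\geq11$. If $a\geq10$, the first term on the right is non-negative and the second is at least $6$. If $a\leq9$, then $c\geq3$, so the first term is at least $27$, while the second is at least $-24$. In both cases \eqref{eq:count} is positive.

\smallskip\noindent\emph{Condition (G2).} Let $t\in GL(V)$ be diagonalizable and not scalar, with eigenvalues $t_1,\dots,t_n$. Let $P$ be the number of ordered pairs $(k,k')$ with $t_k\neq t_{k'}$. Then $P\geq2(n-1)$, and $P$ is the dimension of the variety of decompositions of $V$ into subspaces with the same dimensions as the eigenspaces of $t$. The space of $t$-invariant $3$-forms is determined by the eigenspace decomposition and by the list of triples of eigenspaces whose eigenvalues have product $1$. There are finitely many possible lists.

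Call a $3$-element set $\{i,j,k\}$ \emph{bad} if $t_it_jt_k\neq1$. The $t$-invariant forms have codimension $Q$, the number of bad sets. Consider a choice of an unordered pair $\{k,k'\}$ with $t_k\neq t_{k'}$ and of a pair $\{i,j\}$ disjoint from it. There are $\frac P2\binom{n-2}2$ such choices, and for each one at least one of $\{i,j,k\}$ and $\{i,j,k'\}$ is bad. A given $3$-element set arises from at most $3(n-3)$ choices. Therefore $Q\geq P(n-2)/12$.

The forms $\psi$ such that some $\psi_\gamma$ is $t$-invariant make up a subspace of codimension at least $Q-n$. For $n\geq21$, we have
\[
Q-n-P\ \geq\ \frac{P(n-14)}{12}-n\ \geq\ \frac{(n-1)(n-14)}6-n\ >\ 0.
\]
This completes the proof.
\end{proof}

If we fix a basis of $V^*$ containing $\alpha$ and $\beta$, we can therefore choose a generic $\psi$ with rational coefficients.

\subsection{The Lie algebra $\fg_\psi$}

Let
\[
\fg_\psi=V\oplus\C e\oplus V^*.
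\]
We define $\kappa$ by declaring that $V$ and $V^*$ are isotropic and paired by evaluation, that both are orthogonal to $e$, and that $\kappa(e,e)=1$. We declare $V^*$ to be central and set, for $v,w\in V$,
\begin{equation}\label{eq:bracket}
[v,w]=\omega(v,w)\,e+\psi(v,w,-),\qquad [e,v]=\omega(v,-).
\end{equation}
The only non-trivial instance of the Jacobi identity is for $u,v,w\in V$, where it reads
\[
\omega(u,v)\,\omega(w,-)+\omega(v,w)\,\omega(u,-)+\omega(w,u)\,\omega(v,-)=0.
\]
It holds because $\omega\wedge\omega=0$. Let $p:\fg_\psi\to V$ be the projection, and let $\epsilon=\kappa(e,-)$. From \eqref{eq:bracket} we get
\[
\phi=p^*\psi+p^*\omega\wedge\epsilon.
\]
This is alternating, so $\kappa$ is invariant. Thus $\fg_\psi$ is a metric Lie algebra of dimension $2n+1$, nilpotent of class three.

The forms $\psi_\gamma$ enter in the following way. Let $B\subseteq V$ be a subspace, let $s:B\to\fg_\psi$ be a linear section of $p$ over $B$, and let $\gamma\in V^*$ extend $\epsilon\circ s$. Then
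\begin{equation}\label{eq:section}
s^*\phi=\psi_\gamma|_B.
\end{equation}

\begin{Lem}\label{Lem:k0}
If $\psi$ is generic, then every polarization of $\fg_\psi$ has $\fk_\pm=0$.
\end{Lem}

\begin{proof}
Suppose that $k=\dim\fk_\pm>0$, and put $a_\pm=\dim p(\fk_\pm)$. By symmetry, we may assume that $a_+\geq a_-$.

An isotropic vector of $\ker p=\C e\oplus V^*$ lies in $V^*$. Hence $Z_\pm=\fk_\pm\cap V^*$ has dimension $k-a_\pm$. The subspaces $Z_+$ and $Z_-$ annihilate each other under the perfect pairing between $\fk_+$ and $\fk_-$, so
\[
k-a_+\leq a_-\leq a_+.
\]
In particular, $a_+>0$.

Let $K=p(\fk_+)$ and $B=p(\fk_+^\perp)$. The annihilator of $B$ in $V^*$ is $V^*\cap\fk_+=Z_+$, and therefore
\[
\dim K+\dim B=a_++n-(k-a_+)\geq n.
\]
Choose a linear section $s:B\to\fk_+^\perp$ of $p$ with $s(K)\subseteq\fk_+$. By (P2) and \eqref{eq:section}, we have $\psi_\gamma(K,B,B)=0$ for some $\gamma$. This contradicts (G1).
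\end{proof}

\begin{Lem}\label{Lem:auto}
If $\psi$ is generic, then every diagonalizable automorphism $\theta$ of $\fg_\psi$ preserving $\kappa$ has the eigenvalue $1$.
\end{Lem}

\begin{proof}
We first show that the center is $V^*$. Suppose that $v+ce$ is central, with $v\in V$ and $c\in\C$. Contracting it with $\phi$ gives $\iota_v\omega=0$ and $\iota_v\psi+c\,\omega=0$. If $v\neq0$, choose $\gamma$ with $\gamma(v)=c$. Then $\iota_v\psi_\gamma=0$, contradicting (G1). So $v=0$, and then $c=0$.

It follows that $\theta$ preserves $V^*$ and $(V^*)^\perp=\ker p$. It induces a diagonalizable operator $t$ on $V=\fg_\psi/\ker p$. It acts on the line $\ker p/V^*$ by $\pm1$, since $\kappa$ is non-degenerate on this line.

Choose a $\theta$-equivariant section $s:V\to\fg_\psi$ of $p$. By \eqref{eq:section}, $t$ preserves some $\psi_\gamma$. By (G2), it is a scalar $\zeta$, and $\zeta^3=1$ because $\psi_\gamma\neq0$. On the other hand, the bracket induces a non-zero equivariant map
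\[
\Lambda^2V\to\ker p/V^*,\qquad v\wedge w\mapsto\omega(v,w)\,e,
\]
so $\zeta^2=\pm1$. We conclude that $\zeta=1$.
\end{proof}

\begin{Thm}\label{Thm:none}
Let $\psi$ be generic and let $\fg'$ be any metric Lie algebra. Then $\fg_\psi\oplus\fg'$ has no $r$-matrix and is not an orthogonal direct summand of a double.
\end{Thm}

\begin{proof}
By Propositions \ref{Prop:criterion} and \ref{Prop:summand}, it suffices to show that $\fg_\psi$ has no polarization. By Lemma \ref{Lem:k0}, a polarization would have $\fm=\fg_\psi$. Its operator $\theta$ would preserve $\kappa$ and $\phi$, hence also the bracket, and would not have the eigenvalue $1$. This contradicts Lemma \ref{Lem:auto}.
\end{proof}

Taking $n=21$, $\psi$ rational and $\fg'$ abelian, we obtain the first two statements of Theorem \ref{Thm:B} in every dimension $d\geq43$.

\begin{Rem}
For even $d$, these Lie algebras have Lagrangian subalgebras by Proposition \ref{Prop:pair}, but no two of them are complementary. In other words, they occur in Manin pairs and in no Manin triple.
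\end{Rem}

\section{Consequences for quantization}\label{sec:quantum}

\subsection{Drinfeld's quasi-Hopf algebra}

We use two results from the literature.
\begin{itemize}
\item Drinfeld \cite{Dr} associates to a metric Lie algebra $\fg$ a quasitriangular quasi-Hopf algebra $A_\fg$. It is $\mathcal U(\fg)\hh$ with the usual coproduct $\Delta$, the KZ associator, and the element $e^{\hbar\Omega/2}$. Its braid group representations are the monodromy representations of \eqref{eq:KZ}.
\item Etingof and Kazhdan \cite[Section 6]{EK} show that if $\fg$ has an $r$-matrix, then some twist $J\equiv1\pmod\hbar$ turns $A_\fg$ into a quasitriangular Hopf algebra.
\end{itemize}
As in these works, twists are counital and congruent to $1$ modulo $\hbar$. Twisting changes the braid group representations by isomorphisms equal to the identity modulo $\hbar$. Together with Theorem \ref{Thm:exist}, the following corollary therefore proves Theorem \ref{Thm:A}.

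\begin{Cor}\label{Cor:DK}
If $\fg$ has an $r$-matrix, then $\Omega_\fg$ has the Drinfeld--Kohno property in every finite-dimensional representation.
\end{Cor}

The last statement of Theorem \ref{Thm:B} follows from the usual computation of the classical limit.

\begin{Cor}\label{Cor:notwist}
For the Lie algebras $\fg$ of Theorem \ref{Thm:none}, no twist of $A_\fg$ has trivial associator.
\end{Cor}

\begin{proof}
Suppose that $J$ is such a twist, and write
\[
R=J^{21}e^{\hbar\Omega/2}J^{-1}=1+\hbar r+O(\hbar^2),\qquad r\in\mathcal U(\fg)^{\otimes2}.
\]
Then $r+r^{21}=\Omega$. At first order, the hexagon identities read
\[
(\Delta\otimes1)r=r^{13}+r^{23},\qquad(1\otimes\Delta)r=r^{12}+r^{13},
\]
so $r\in\fg\otimes\fg$. At second order, the quantum Yang--Baxter equation for $R$ gives the classical one for $r$. This contradicts Theorem \ref{Thm:none}.
\end{proof}

\subsection{Two lemmas on normalizers}

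Our goal is now to transport a solution of \eqref{eq:CYBE} from $\End(U)$ back to $\fg$. The first lemma restricts where such a solution can live.

\begin{Lem}\label{Lem:stab}
Let $\fl\subseteq\End(U)$ be a subspace and let $\Omega\in\fl\otimes\fl$ be symmetric and non-degenerate, with inverse form $\kappa$. Consider the Lie algebra
\[
\fs=\{X\in\End(U):[X\otimes1+1\otimes X,\Omega]=0\}.
\]
\begin{enumerate}
\item[\rm(1)] For $X\in\fs$, the operator $\mathrm{ad}\,X$ preserves $\fl$ and is skew for $\kappa$.
\item[\rm(2)] Every solution $r\in\End(U)^{\otimes2}$ of \eqref{eq:CYBE} lies in $\fs\otimes\fs$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $\Omega=\sum x_i\otimes x^i$ in dual bases of $\fl$. For $X\in\fs$, we have
\[
\sum[X,x_i]\otimes x^i+\sum x_i\otimes[X,x^i]=0.
\]
Reducing the first factor modulo $\fl$ shows that each $[X,x_i]$ lies in $\fl$. The equation then says that $\mathrm{ad}\,X$ is skew.

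For (2), add the Yang--Baxter equation to its image under the transposition $(23)$, and separately to its image under $(12)$. This gives
\[
[r^{12}+r^{13},\Omega^{23}]=0,\qquad[\Omega^{12},r^{13}+r^{23}]=0.
\]
The first equation says that $r\in\fs\otimes\End(U)$, and the second that $r\in\End(U)\otimes\fs$.
\end{proof}

\begin{Rem}
Let $\Omega$ be an infinitesimal braiding, and let $\fl$ be the smallest subspace with $\Omega\in\fl\otimes\fl$. The relation $[\Omega^{12},\Omega^{13}+\Omega^{23}]=0$ says that $\fl\subseteq\fs$. By (1), $\fl$ is a metric Lie algebra with Casimir tensor $\Omega$, as claimed in the introduction.
\end{Rem}

The second lemma provides an associative algebra in which no outer derivation of $\fg$ becomes inner.

\begin{Lem}\label{Lem:algebra}
A nilpotent Lie algebra $\fg$ embeds as a Lie subalgebra in a finite-dimensional unital associative algebra $A$, such that:
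\begin{enumerate}
\item[\rm(1)] the elements of $\fg$ are nilpotent in $A$;
\item[\rm(2)] the normalizer $\mathcal N=\{u\in A:[u,\fg]\subseteq\fg\}$ has a Lie algebra homomorphism $\pi:\mathcal N\to\fg$ which is the identity on $\fg$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $c$ be the class of $\fg$. In either $\mathcal U(\fg)$ or $S(\fg)$, consider the span of the products $x_1\cdots x_j$ with $x_i\in\fg^{(k_i)}$ and $\sum k_i>c$. Call these spans $I_{\mathcal U}$ and $I_S$. Both are ideals stable under $\mathrm{ad}\,\fg$. The ideal $I_S$ is homogeneous, meets $\C\oplus\fg$ trivially, and contains $S^j(\fg)$ for $j>c$.

The symmetrization map $S(\fg)\to\mathcal U(\fg)$ is an isomorphism of $\mathrm{ad}\,\fg$-modules, and it maps $I_S$ into $I_{\mathcal U}$. Since $[\fg^{(k)},\fg^{(l)}]\subseteq\fg^{(k+l)}$, each spanning product of $I_{\mathcal U}$ differs from its symmetrization by shorter spanning products. By induction on the length, $I_S$ maps onto $I_{\mathcal U}$.

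Put $A=\mathcal U(\fg)/I_{\mathcal U}$. This algebra is finite-dimensional and satisfies (1). As an $\mathrm{ad}\,\fg$-module,
\[
A=\fg\oplus A',
\]
where $A'$ is the image of $\bigoplus_{j\neq1}S^j(\fg)$. If $u\in\mathcal N\cap A'$, then $[u,\fg]\subseteq\fg\cap A'=0$, so $u$ is central in $A$. Thus $\mathcal N=\fg\oplus(\mathcal N\cap A')$ is a direct sum of Lie algebras, and we take $\pi$ to be the first projection.
\end{proof}

\subsection{A representation with no $R$-matrix}

\begin{Thm}\label{Thm:module}
Let $\fg$ be a nilpotent metric Lie algebra. There are an abelian metric Lie algebra $\fa$ and a faithful finite-dimensional representation $U$ of $\fl=\fg\oplus\fa$ with the following property. If \eqref{eq:CYBE} has a solution in $\End(U)^{\otimes2}$ for $\Omega=\Omega_\fl$, then $\fg$ has an $r$-matrix.

In particular, for $\fg=\fg_\psi$ with $\psi$ generic, the infinitesimal braiding $\Omega_\fl$ on $U$ does not have the Drinfeld--Kohno property.
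\end{Thm}

\begin{proof}
Take $A$ as in Lemma \ref{Lem:algebra}. Let $\fa$ be a copy of the vector space $A$, with zero bracket and any non-degenerate symmetric form. The formulas
\[
x\cdot(u,v)=(xu,xv),\qquad a\cdot(u,v)=(0,ua)\qquad(x\in\fg,\ a\in\fa)
\]
define an action of $\fl$ on $U_0=A\oplus A$ by nilpotent operators. It is faithful, as one sees by acting on $(1,0)$. Let $\chi_1,\dots,\chi_m$ be a basis of $(\fl/[\fl,\fl])^*$, and put
\[
U=U_0\oplus\C_{\chi_1}\oplus\cdots\oplus\C_{\chi_m},
\]
where $\C_\chi$ is the one-dimensional module with character $\chi$. These summands are the generalized weight spaces of $\fl$.

Let $\fs\supseteq\fl$ be the stabilizer of $\Omega_\fl$, as in Lemma \ref{Lem:stab}. We construct a homomorphism $\fs\to\fg$ extending the projection $\fl\to\fg$.

Let $X\in\fs$. By Lemma \ref{Lem:stab}, $D=\mathrm{ad}\,X|_\fl$ is a skew derivation of $\fl$. The one-parameter group $e^{tX}$ normalizes $\fl$, so it permutes the finitely many weights of $U$. By continuity, it fixes each of them. Hence $X$ preserves $U_0$, and $\chi_i\circ D=0$ for all $i$. The latter means that $D\fl\subseteq[\fl,\fl]$. For $a\in\fa$ and $y\in\fl$, we deduce
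\[
\kappa(Da,y)=-\kappa(a,Dy)=0.
\]
Therefore $X$ commutes with $\fa$.

Write $X|_{U_0}$ as a $2\times2$ block matrix. Since it commutes with the element $1\in\fa$, which acts by $(u,v)\mapsto(0,u)$, it has the form
\[
X|_{U_0}=\begin{pmatrix}T&0\\ *&T\end{pmatrix},\qquad T\in\End(A).
\]
Since it commutes with all of $\fa$, the operator $T$ commutes with right multiplications. So $T$ is left multiplication by an element $\tau(X)\in A$.

The map $\tau:\fs\to A$ is a Lie algebra homomorphism, and its restriction to $\fl$ is the projection onto $\fg$. For $x\in\fg$, we have
\[
[\tau(X),x]=\tau([X,x])\in\tau(\fl)=\fg.
\]
Thus $\tau$ takes values in $\mathcal N$, and $\pi\circ\tau:\fs\to\fg$ is the desired homomorphism. It takes $\Omega_\fl$ to $\Omega_\fg$. By Lemma \ref{Lem:stab}, any solution of \eqref{eq:CYBE} in $\End(U)^{\otimes2}$ lies in $\fs\otimes\fs$, so its image is an $r$-matrix for $\fg$.

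Finally, suppose that $\Omega_\fl$ has the Drinfeld--Kohno property, with $R=1+\hbar r+O(\hbar^2)$. The quantum Yang--Baxter equation implies the classical one for $r$. The square of the generator of the braid group on two strands acts by $R^{21}R$ in one representation and by $e^{\hbar\Omega_\fl}$ in the other. These operators are conjugate by an operator congruent to the identity, so $r+r^{21}=\Omega_\fl$. For $\fg=\fg_\psi$, this contradicts Theorem \ref{Thm:none}.
\end{proof}

\end{document}
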